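# Metrological Benchmarking of Random Quantum Circuits under Gate-Dependent Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent proposal benchmarks a random circuit through the quantum Fisher information (QFI) of an echo state and models imperfections as global white noise. We determine this QFI for circuits of random two-qubit gates with local, gate-dependent Pauli noise. For $n$ qubits, polynomial depth $T\gg n$ and $\mu$ faults on average, there is a sharp threshold at $\mu\log_2T=n$. Below it, the QFI keeps its full noiseless value, even where the fidelity is $e^{-\Omega(n/\log n)}$. Above it, the probe is close to maximally mixed and the QFI vanishes. The QFI therefore responds to the entropy of the noise, and the white-noise formula can underestimate it by a superpolynomial factor. With global preparation, a constant fraction of the QFI survives weak noise at every depth. Single-qubit readout behaves differently: for $\mu\ll\min(n,\sqrt{T/n})$, the butterfly signal of a typical circuit gives the probability of a fault-free run with vanishing relative error.

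---

Experiments on random circuit sampling need a measure of performance that remains available when ideal output probabilities can no longer be computed [1]. Cavazzoni and Oh [2] proposed using the response of the echo state $U^\dagger AU|0^n\rangle$ to a controlled rotation. For Haar-random $U$, they found a mean QFI close to $1$ for a local rotation and close to $n$ for a collective one, while Clifford circuits give zero. For global white noise with ideal-state weight $\mathscr F$, they derived

$$
\mathcal I^{\rm noisy}=\frac{\mathscr F^2}{\mathscr F+2^{1-n}(1-\mathscr F)}\,\mathcal I^{\rm ideal}\le\mathscr F\,\mathcal I^{\rm ideal}.\tag{1}
$$

They left finite depth and gate-dependent noise open.

The white-noise description is proved for the measured output distribution of a weakly noisy random circuit [3]. It need not describe the state, as examined numerically in Ref. [4]. Random and scrambled probes are known to tolerate particle loss [5,6], and their distinguishability has an entropic threshold when noise follows an ideal scrambler [7]. For noise inside a forward circuit, Ref. [8] finds a coding transition in annealed second Rényi entropies when the logarithm of the inverse fidelity is of order $n$. These works do not determine the QFI of a noisy echo, in which every gate is used twice and faults occur in both passes.

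In this work, we solve that problem for Pauli noise whose rates may depend on the position, direction and matrix of each gate. We locate a sharp threshold for the QFI and show that Eq. (1) fails below it. We then bound the QFI of shallow circuits. Finally, we prove that the white-noise rescaling is nevertheless correct for circuit-independent readouts, including the butterfly signal of Refs. [2,9]. Related rescalings appear in error mitigation [10] and mirror-circuit benchmarking [11], and Ref. [9] gives an approximate noise analysis of the butterfly signal.

## Results

### Noisy Echo Protocol

Let $d=2^n$, with logarithms in base two. The circuit $U=U_T\cdots U_1$ consists of independent Haar-random two-qubit gates. Each layer acts on at least $n/4$ disjoint pairs. The layout has a fixed period, and the pairs in one period contain a path through all qubits. Brickwork circuits on a line or a square grid are examples.

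Starting from $|0^n\rangle$, we apply $U_1,\dots,U_T$, a non-identity Pauli string $A$, and $U_T^\dagger,\dots,U_1^\dagger$. Each executed gate $g$ is followed, with probability $p_g$, by a *fault*, which is a non-identity Pauli operator on its pair. Given the circuit, faults are independent. All other operations are ideal.

The probability $p_g$ and the distribution of the fault may be arbitrary functions of the position of the gate, the pass, and the matrix of that gate. Let $N$ be the number of executed gates, $\mu=\mathbb E\sum_gp_g$ and $\gamma=\mu/N$, where $\mathbb E$ averages over circuits. We require only

$$
\gamma/\kappa\le p_g\le\kappa\gamma\tag{2}
$$

for a fixed $\kappa$. The probability of a fault-free run is $F=\prod_g(1-p_g)$.

We write $\rho$ for the noisy probe, $S(\rho)$ for its von Neumann entropy, and $\mathcal I(\rho,G)$ for its QFI under $e^{-i\phi G}$. The local and global responses of Ref. [2] are

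$$
\mathcal I_j=\mathcal I(\rho,Z_j/2)\le1,\qquad \mathcal I_{\rm glob}=\mathcal I(\rho,\mathcal S),\qquad \mathcal S=\tfrac12\sum_jZ_j .
$$

We also use $\bar{\mathcal I}=n^{-1}\sum_j\mathcal I_j$. Since the QFI is quadratic in $G$, $n\bar{\mathcal I}$ is the mean response to $\frac12\sum_j\pm Z_j$ with independent random signs.

### Threshold for Local and Global Control

A typical fault history has about $\mu\log T$ bits of entropy. Our main result compares this number with $n$.

**Theorem 1.** *Let $T/n\to\infty$, with $T$ at most polynomial in $n$, and let $\mu\log T/n\to h\in[0,\infty)$. Below, $c>0$ is independent of $n$, and $n$ is sufficiently large.*

*(a) The entropy density satisfies $\mathbb E\,S(\rho)/n\to\min(h,1)$. If $h>0$, the mean fidelity of $\rho$ with the ideal probe is at most $e^{-cn/\log n}$.*

*(b) If $h<1$, then*

$$
\mathbb E\,\bar{\mathcal I}\to1 .\tag{3}
$$

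*If also $T\ge n^2$, then $\mathbb E\,\mathcal I_j\to1$ for every $j$. If $T\ge n^3$, then $\mathbb E\,\mathcal I_{\rm glob}/n\to1$.*

*(c) If $h>1$, then for every generator $G$,*

$$
\mathbb E\,\|\rho-\mathbb 1/d\|_1\le e^{-cn/\log n},\qquad \mathbb E\,\mathcal I(\rho,G)\le4\|G\|^2e^{-cn/\log n}.\tag{4}
$$

For $0<h<1$, Eq. (1) evaluated at the true fidelity predicts a response of at most $e^{-cn/\log n}$. The actual response tends to its maximum. Faults send the probe into nearly orthogonal directions, and each direction remains fully sensitive to the rotation. The response is lost only when these directions fill the Hilbert space.

A Clifford echo with Pauli faults is diagonal in the computational basis, so its response is still zero. The contrast with Clifford circuits is thus undiminished up to the error rate $\gamma_*=n/(N\log T)=\Theta(1/(T\log T))$.

### Shallow Circuits

The failure of Eq. (1) does not require large depth. For the global preparation of Ref. [2], we have a bound at every size.

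**Theorem 2.** *Let $A=Y^{\otimes n}$. Take any depth $T\ge1$ and any layout whose first layer pairs all qubits. Let the faults be uniform over the 15 Pauli operators, with probabilities $p_g\le15/16$ that depend only on position and pass. Put $H=\sum_g[h_2(p_g)+p_g\log15]$, where $h_2$ is the binary entropy. If $H\le0.45\,n$, then*

$$
\mathbb E\,\bar{\mathcal I}\ge(0.45-H/n)^2 .\tag{5}
$$

At fixed depth and a small constant error rate, this is a positive constant while $F=e^{-\Theta(n)}$.

### Fidelity from Single-Qubit Readout

The QFI allows the measurement to be optimized for the circuit and its noise. We now fix the readout instead. Consider a protocol that starts in $|0^n\rangle$ and makes a fixed number $q$ of noisy passes, each implementing $U$ or $U^\dagger$. Ideal circuit-independent unitaries may be placed between and after the passes. The protocol measures a fixed traceless observable $O$ with $\|O\|\le1$. The noise obeys Eq. (2), with $N$, $\mu$ and $F$ now referring to all passes.

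**Theorem 3.** *If $\mu(1+\mu)n/T\le1$, then for large $n$,*

$$
\mathbb E\left|\frac{\langle O\rangle_{\rm noisy}}{F}-\langle O\rangle_{\rm ideal}\right|\le C\,\frac{\mu(1+\mu)n}{T}+Ce^{C\mu}2^{-n/2},\tag{6}
$$

*where $C$ depends only on $q$, $\kappa$ and the layout.*

The butterfly protocol prepares $Ue^{-i\phi\mathcal S}U^\dagger e^{i\pi V/4}U|0^n\rangle$ and measures the single-qubit Pauli operator $V$. At $\phi=\pi/n$, its ideal signal tends to $-1$. Hence, for $T/n\to\infty$ and $\mu=o(\min(n,\sqrt{T/n}))$,

$$
-\langle V\rangle_{\rm noisy}=F\,(1+o(1))\tag{7}
$$

with probability tending to one over the circuit. This applies to an individual circuit and its own gate-dependent $F$. For inverse-polynomial $F$ and $T\gg n\log^2n$, polynomially many single-qubit measurements estimate $F$ to any fixed relative accuracy, with no classical simulation.

## Discussion

The QFI and the butterfly signal scale differently under local noise. The QFI tests whether the fault entropy is below $n$ bits. The butterfly signal measures the probability that no fault occurred. A near-ideal QFI is therefore no evidence of high fidelity, whereas Eq. (7) provides a fidelity benchmark with a proved error bound.

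The entropy saturates at $\mu=n/\log T$. This is smaller, by a factor of order $\log T$, than the scale suggested by annealed purities [8], which are dominated by runs with unusually few faults.

Our results assume Pauli noise, and Theorem 1 is asymptotic. It does not describe the critical window $h=1$ or noise with $h\to\infty$. The depths $n^2$ and $n^3$ for fixed generators come from our method and are probably not necessary. We do not give an efficient measurement that attains Eq. (3).

## Methods

All results are analytical. We bound the QFI from below by the entropy that dephasing adds to the probe, an idea similar to the area theorem of coding theory [12]. To compute that entropy, we condition on a coarse record of the faults. We then show that the layers next to $A$ decouple the two passes, although both use the same gates. The remaining purities follow from a Markov chain on Pauli strings. The Supplementary Material contains the proofs.

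# Supplementary Material

Here $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms. The constants $c,C>0$ are independent of $n$ and may change from line to line.

## S1. Quantum Fisher Information and Random-Circuit Moments

### Bounds on the QFI

For $\rho=\sum_a\lambda_a|a\rangle\langle a|$, the standard expressions are

$$
\mathcal I(\rho,G)=2\sum_{a,b}\frac{(\lambda_a-\lambda_b)^2}{\lambda_a+\lambda_b}|G_{ab}|^2=\max_{O=O^\dagger}\operatorname{Tr}\rho\,(2i[G,O]-O^2).\tag{S1}
$$

The fraction is at most $\lambda_a+\lambda_b$. It is also at most $|\lambda_a-1/d|+|\lambda_b-1/d|$. Therefore

$$
\mathcal I\le4\operatorname{Tr}\rho G^2,\qquad \mathcal I\le4\|G\|^2\|\rho-\mathbb 1/d\|_1 .\tag{S2}
$$

Let $\mathcal D_j\rho=(\rho+Z_j\rho Z_j)/2$ and $\mathcal D_J=\prod_{j\in J}\mathcal D_j$. The quantum Jensen–Shannon divergence, in bits, is at most the trace distance [13, Theorem 14]. Thus

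$$
S(\mathcal D_j\rho)-S(\rho)\le\tfrac12\|\rho-Z_j\rho Z_j\|_1=\|\partial_\phi\rho\|_1\le\sqrt{\mathcal I_j}.
$$

The last step is Cauchy–Schwarz applied to $\partial_\phi\rho=(\mathcal L\rho+\rho\mathcal L)/2$, where $\mathcal L$ is the symmetric logarithmic derivative.

The left side equals the relative entropy $D(\rho\|\mathcal D_j\rho)$. By data processing, it cannot increase if other qubits are dephased first. Dephasing the qubits of $J$ one at a time gives

$$
\sum_{j\in J}\sqrt{\mathcal I_j}\ge S(\mathcal D_J\rho)-S(\rho).\tag{S3}
$$

### Spectral gap

Fix $t$. Let $\Phi_\ell$ be the mean of $W^{\otimes t}\otimes\bar W^{\otimes t}$ for a product $W$ of $\ell$ consecutive ideal layers. Let $\mathcal P$ be the same mean over Haar-random $W\in U(d)$. Then

$$
\|\Phi_\ell-\mathcal P\|\le Ce^{-\lambda\ell},\tag{S4}
$$

with $\lambda>0$ independent of $n$.

To see this, let $\mathcal P_e$ be the moment projector of a gate on the pair $e$. On a path, $\sum_e(1-\mathcal P_e)$ has a gap bounded below independently of $n$, and its kernel is the range of $\mathcal P$ [14]. Adding the other pairs of a period preserves the kernel and cannot lower the gap. By the detectability lemma [15], the product of these projectors, in any order, has norm at most $(1+\text{gap}/w^2)^{-1/2}$ off the kernel. Here $w=O(1)$ bounds the number of projectors that fail to commute with a given one. This proves Eq. (S4).

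Consequently, $\tau_0=Cn$ or more ideal layers can be replaced by a Haar unitary, with error at most $d^{-2}$, in any phase-invariant polynomial of fixed degree with coefficients bounded by $d^{O(1)}$. We call this *Haar replacement*.

### Pauli chain

Start with a Pauli string. Conjugate it by random gates and multiply it on either side by fixed Pauli operators, obtaining $\sum_Pc_PP$. By Schur's lemma, $\mathbb E\,c_P\bar c_Q=0$ for $P\ne Q$, and the weights $\mathbb E|c_P|^2$ follow a doubly stochastic Markov chain [16]. A gate replaces a non-identity Pauli on its pair by a uniform non-identity Pauli. Multiplication by a Pauli permutes the strings, and conjugation by a Pauli leaves the weights unchanged.

By Eq. (S4), the transition matrix of $\ell$ ideal layers is

$$
\Pi_0+\Pi_1+R_\ell,\qquad \|R_\ell\|\le Ce^{-\lambda\ell}.\tag{S5}
$$

Here $\Pi_0$ projects on the identity string, and $\Pi_1$ has entries $1/(d^2-1)$ between non-identity strings. The absolute row and column sums of $R_\ell$ are at most $2$.

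We will use the following elementary bound. An entry of a matrix product that contains $\Pi_1$ is at most $2/d^2$ times the product of the largest absolute row or column sums of the other factors.

## S2. Entropy of the Noisy Probe

We work under the assumptions of Theorem 1, so $\mu=O(n/\log n)$ and $nT/2\le N\le nT$. The entropy of a mixture of pure states is at most that of its weights. Concavity of $h_2$ then gives

$$
\mathbb E\,S(\rho)\le Nh_2(\gamma)+4\mu\le\mu\log(eN/\mu)+4\mu\le hn+o(n).\tag{S6}
$$

For the lower bound, fix a small $\epsilon>0$. We take $n\to\infty$ first and $\epsilon\to0$ last. Constants may depend on $\epsilon$, except those in $O(\epsilon)$. By passing to subsequences, we may assume that either $\mu\to\infty$ or $\mu$ is bounded.

### Coarse record of the faults

A fault after a gate of $U_t$ or $U_t^\dagger$ belongs to layer $t$. Put $\tau=\lfloor\epsilon T\rfloor$, so that $\tau/n\to\infty$. The first $\tau$ layers form the *outer window*, the last $2\tau$ form the *mirror window*, and the rest form the *bulk*.

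Suppose first that $\mu\to\infty$. Divide the layers into *slots* of length $L=\lfloor\epsilon T/(\kappa\mu)\rfloor$. Then $L=o(\tau)$, $L/\log n\to\infty$ and $nL/T\to\infty$. By Eq. (2), the fault probabilities in a full slot, over both passes, sum to between $\epsilon/(4\kappa^2)$ and $2\epsilon$.

A fault is *isolated* if no other fault of either pass lies in its slot or the two neighbouring slots. Any given fault is isolated with probability at least $1-6\epsilon$. An isolated fault is *hidden* if these three slots lie in the bulk. The *record* $s$ lists the slot and pass of each hidden fault and specifies all other faults completely.

Moving a hidden fault within its slot and pass, or changing its Pauli operator, leaves the record unchanged. Given $s$ and the circuit, the hidden faults are therefore independent, and their distributions depend only on bulk gates. Each has at most $M=8nL$ possible values, and each value has probability at most

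$$
\bar p=8\kappa^2/(nL)\le1/T,\qquad \bar pM=O(1).\tag{S7}
$$

Let $m_f,m_b$ count the hidden faults of the forward and backward passes. Let $\mu_f,\mu_b$ be the mean numbers of all faults in those passes. Call $s$ *good* if the following hold.

1. The total number $k$ of faults is at most $2\mu+\sqrt n$.
2. $m_f\ge\mu_f-O(\epsilon)\mu$ and $m_b\ge\mu_b-O(\epsilon)\mu$.
3. The last $\tau$ layers contain $r$ disjoint triples of consecutive slots, each with an isolated fault in its middle slot, where $rL\ge cT$.

Under the joint distribution of gates and faults, $s$ is good with probability at least $1-e^{-c\mu}$. Condition 1 follows from a Chernoff bound. Conditions 2 and 3 hold for the expected counts by the estimates above, since the two windows contain $O(\epsilon)\mu$ faults on average. Slots at distance three or more have independent isolation events. Hoeffding's inequality, applied to each residue class modulo three, gives the claim.

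If $\mu$ is bounded, we hide no faults. We call $s$ good if condition 1 holds and the mirror window has no fault. This has probability $1-O(\epsilon)-o(1)$.

In both cases, $C^k$ and $(\log n)^k$ are $2^{o(n)}$ for good records.

Conditioning on $s$ biases the gates, because the noise depends on them. We avoid this as follows. In the lemmas, $s$ is fixed and the gates keep their unconditioned Haar distribution. Since

$$
\sum_s\sup_U\Pr(s\mid U)\le(1+15\kappa\gamma)^N\le e^{15\kappa\mu}=2^{o(n)},\tag{S8}
$$

events of probability $O(2^{-\epsilon n})$ for each fixed good record have total joint probability at most $2^{-\epsilon n+o(n)}$.

### Overlaps between fault histories

**Lemma 1.** *Fix a good record and one pass with $m$ hidden faults. Let $B_e$ be the unitary applied in the bulk when their values are $e$, and let $q_e$ be the conditional probability of $e$. Then*

$$
\pi:=\sum_{e,e'}q_eq_{e'}\left|\frac{\operatorname{Tr}B_e^\dagger B_{e'}}d\right|^2
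\quad\text{satisfies}\quad
\mathbb E\,\pi\le2^{o(n)}(T^{-m}+d^{-2}).
$$

*Proof.* The case $m=0$ is immediate. Otherwise, fix $e$ and build $B_e^\dagger B_{e'}$ layer by layer from the identity. The mean squared normalized trace is the probability that the Pauli chain ends at the identity. Recorded faults act by conjugation and have no effect.

Summing over $e'$ gives one matrix $\mathcal M_i$ for each hidden slot. It is a sum of at most $M$ doubly stochastic matrices. Consecutive hidden slots are separated by at least $L$ layers. Expand each separating stretch by Eq. (S5), obtaining fewer than $3^m$ terms. Since $L/\log n\to\infty$ and $M$ is polynomial in $n$, each remainder has $\|R\|\le M^{-2}$.

A term containing $\Pi_1$ is at most $2(2M)^m/d^2$.

Every other term factorizes at its $\Pi_0$ factors. A piece with $u\ge2$ hidden slots is at most $M^u(M^{-2})^{u-1}\le1$. A piece with one slot is $\langle\mathbb 1|\mathcal M_i|\mathbb 1\rangle$. This is the sum, over $e_i'$, of the probability that one of the two faults evolves into the other.

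Consider the values of $e_i'$ in a layer at distance $\ell$ from $e_i$. They are at most $8n$ distinct strings, so their total contribution is at most $1$. By Eq. (S5), it is also at most $8n(Ce^{-\lambda\ell}+2/d^2)$. Summing over the slot gives $\langle\mathbb 1|\mathcal M_i|\mathbb 1\rangle\le C\log n$. Therefore

$$
\sum_{e'}\mathbb E\left|\operatorname{Tr}B_e^\dagger B_{e'}/d\right|^2\le2^{o(n)}(1+M^m/d^2).
$$

Now use $q_eq_{e'}\le\bar p^{\,2m}$, sum over at most $M^m$ values of $e$, and apply Eq. (S7). ∎

### Decoupling the two passes

Let $K$ be the unitary consisting of the forward mirror window, $A$, and the backward mirror window, with the recorded faults included.

**Lemma 2.** *For a good record and fixed traceless operators $X,Y$,*

$$
\mathbb E\,|\operatorname{Tr}(XKYK^\dagger)|^2\le2^{o(n)}d^{-2}\|X\|_2^2\|Y\|_2^2 .
$$

*Proof.* **Step 1: the inner echo is nearly traceless.** Let $K'$ be the echo operator of any final segment that includes the last $\tau$ layers, and put $z=\operatorname{Tr}K'/d$. We claim that

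$$
\mathbb E|z|^2\le2^{o(n)}d^{-2}.\tag{S9}
$$

If the mirror window has no faults, $K'$ is conjugate to $A$ and $z=0$. (We use only segments inside that window.) Otherwise, $\mathbb E|z|^2$ is the probability that the chain started at $A$ ends at the identity. Expand the $2r$ empty slots in condition 3 by Eq. (S5), obtaining $9^r$ terms.

Terms containing $\Pi_1$ are at most $2\cdot4^r/d^2$. A term vanishes if both neighbours of an isolated fault carry $\Pi_0$, because a single fault maps the identity to a non-identity string. Each remaining term has at least $r$ remainders and is at most $(Ce^{-\lambda L})^r$. Since $rL\ge cT\gg n$ and $r\le k$, Eq. (S9) follows.

**Step 2: one Haar conjugation suffices.** For a unitary $K$, put $\mathbf K=K\otimes K^\dagger\otimes K\otimes K^\dagger$. Let $P_\sigma$ permute the four tensor factors. Then

$$
|\operatorname{Tr}(XKYK^\dagger)|^2=\operatorname{Tr}\big[(X\otimes Y\otimes X^\dagger\otimes Y^\dagger)\,\mathbf K\,P_{(12)(34)}\big].\tag{S10}
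$$

Take $K=W^\dagger K'W$ with $W$ Haar-random. The Weingarten formula [17] gives

$$
\mathbb E_W\mathbf K=\sum_{\sigma,\sigma'\in S_4}\mathrm{Wg}(\sigma^{-1}\sigma')\operatorname{Tr}(P_\sigma^\dagger\mathbf K')\,P_{\sigma'},\qquad|\mathrm{Wg}|\le Cd^{-4}.
$$

The trace is a product of traces of unitaries, one for each cycle of $\sigma$. If $\sigma$ has at most two cycles, its modulus is at most $d^2$. Otherwise $\sigma$ has at least two fixed points, and the modulus is at most $d^4|z|^2$.

Substituting $P_{\sigma'}$ for $\mathbf K$ in Eq. (S10) gives a product of traces of words in $X,Y,X^\dagger,Y^\dagger$. This product vanishes if a word has length one. Otherwise it is at most $\|X\|_2^2\|Y\|_2^2$. Thus

$$
\mathbb E_W|\operatorname{Tr}(XKYK^\dagger)|^2\le C(d^{-2}+|z|^2)\|X\|_2^2\|Y\|_2^2 .\tag{S11}
$$

**Step 3: inclusion–exclusion.** The faults divide the first $\tau$ layers of the mirror window into at most $k+1$ fault-free stretches, of total length at least $\tau-k$. In the mean of Eq. (S10), stretch $i$ acts on $\mathbf K$ by a fourth-moment operator $\Phi^{(i)}$. The other layers act as Hilbert–Schmidt contractions, and $\|\mathbf K\|_2=d^2$.

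Replace every $\Phi^{(i)}$ by $\Phi^{(i)}-\mathcal P$. By Eq. (S4), the resulting expression has modulus at most

$$
d^2C^{k+1}e^{-\lambda(\tau-k)}\|X\|_2^2\|Y\|_2^2\le d^{-2}\|X\|_2^2\|Y\|_2^2 .
$$

Expanding the differences shows that this expression is the desired mean plus fewer than $2^{k+1}$ signed terms. Each of those terms is the mean for a circuit in which a nonempty set of stretches has been replaced by independent Haar unitaries.

Apply Eq. (S11) to the replaced stretch closest to $A$. The gates outside it only conjugate $X$ and $Y$ by unitaries, and the echo inside it obeys Eq. (S9). Each term is therefore at most $2^{o(n)}d^{-2}\|X\|_2^2\|Y\|_2^2$. ∎

### Purity of the dephased probe

Fix a set $J$ of qubits and a good record, and let $\rho_s$ be the probe conditioned on that record. We can write

$$
\mathcal D_J\rho_s=\Lambda(K\omega K^\dagger).
$$

Here $\omega$ is the state entering the mirror window, and $\Lambda$ is the rest of the backward pass followed by $\mathcal D_J$. Both are averaged over their hidden faults. Neither depends on the gates of the mirror window, and $\Lambda$ is a mixture of unitaries.

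Let $\Theta=d^{-3}\sum_P\|\Lambda^\dagger(P)\|_2^2$ be the purity of the Choi state of $\Lambda$. Expand $\mathcal D_J\rho_s-\mathbb 1/d$ in Pauli strings. Lemma 2, with $X=\Lambda^\dagger(P)$ for $P\ne\mathbb 1$ and $Y=\omega-\mathbb 1/d$, gives

$$
\mathbb E_{\rm mirror}\operatorname{Tr}(\mathcal D_J\rho_s)^2-1/d\le2^{o(n)}\,\Theta\operatorname{Tr}\omega^2 .\tag{S12}
$$

We bound the two factors separately. Within one pass, the recorded faults of the outer window can be absorbed into its Haar gates. That window therefore acts as an ideal random circuit $W$, independent of the bulk, and Haar replacement applies.

For a unitary $B$ and Haar-random $W$,

$$
\mathbb E|\langle0^n|W^\dagger BW|0^n\rangle|^2\le|\operatorname{Tr}B/d|^2+1/d,\qquad
\mathbb E|\operatorname{Tr}(BWPW^\dagger)/d|^2\le\frac1{d^2-1}\quad(P\ne\mathbb 1).\tag{S13}
$$

The first inequality gives $\mathbb E\operatorname{Tr}\omega^2\le\mathbb E\pi_f+2/d$, where $\pi_f$ is the quantity in Lemma 1 for the forward pass.

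For the backward pass,

$$
\Theta=2^{-|J|}\sum_P\sum_{e,e'}q_eq_{e'}\left|\operatorname{Tr}(B_e^\dagger WPW^\dagger B_{e'})/d\right|^2,
$$

where $P$ runs over the $Z$-strings supported in $J$. Separating $P=\mathbb 1$ and using the second inequality gives $\mathbb E\Theta\le2^{-|J|}\mathbb E\pi_b+3/d^2$.

Apply Markov's inequality to $\operatorname{Tr}\omega^2$, to $\Theta$, and to the nonnegative quantity averaged in Eq. (S12). By Lemma 1, outside an event of probability $3\cdot2^{-\epsilon n}$,

$$
\operatorname{Tr}(\mathcal D_J\rho_s)^2-1/d\le2^{3\epsilon n+o(n)}(T^{-m_f}+d^{-1})(2^{-|J|}T^{-m_b}+d^{-2}).
$$

Condition 2 and $\mu_b\ge\mu/(2\kappa)$ turn this into

$$
\operatorname{Tr}(\mathcal D_J\rho_s)^2-1/d\le2^{-n[\beta-O(\epsilon)-o(1)]},\qquad
\beta=\min\Big(h+\frac{|J|}n,\ 1+\frac h{2\kappa},\ 2\Big).\tag{S14}
$$

By Eq. (S8), this holds with joint probability $1-O(\epsilon)-o(1)$. For $h>0$, the probability of failure is at most $e^{-cn/\log n}$.

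Finally, $\rho=\sum_s\Pr(s\mid U)\rho_s$. Entropy is concave and satisfies $S(\omega)\ge-\log\operatorname{Tr}\omega^2$ for every state. Letting $\epsilon\to0$ gives, uniformly in $J$,

$$
\mathbb E\,S(\mathcal D_J\rho)\ge\min(hn+|J|,\,n)-o(n).\tag{S15}
$$

## S3. Proof of the Threshold

### Entropy, fidelity and the noisy phase

Take $J=\emptyset$. Equations (S6) and (S15), together with $S(\rho)\le n$, give the entropy in Theorem 1(a). For $h>0$ and small fixed $\epsilon$, Eq. (S14) gives $\|\rho_s\|\le2^{-cn}$ outside the exceptional event. This proves the fidelity bound.

For $h>1$, we have $\beta>1$. Outside the exceptional event,

$$
\|\rho_s-\mathbb 1/d\|_1\le\sqrt{d\operatorname{Tr}\rho_s^2-1}\le2^{-cn}.
$$

Convexity of the norm and Eq. (S2) prove part (c).

### Average local response

Let $h<1$. Partition the qubits into a bounded number of sets $J$, each of size at most $(1-h)n$. Equations (S3), (S6) and (S15) give

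$$
\mathbb E\sum_{j\in J}\sqrt{\mathcal I_j}\ge|J|-o(n).
$$

Summing over the sets and applying Jensen's inequality gives $\mathbb E\,\bar{\mathcal I}\ge1-o(1)$. Since $\bar{\mathcal I}\le1$, Eq. (3) follows.

### Fixed generators

Let $G=Z_j/2$ with $T\ge n^2$, or $G=\mathcal S$ with $T\ge n^3$. Put $v=\operatorname{Tr}G^2/d$, which is $1/4$ or $n/4$. We show that $\mathbb E\,\mathcal I(\rho,G)=4v(1+o(1))$ for $h<1$.

For every circuit, the probability of a fault in the first or last $\tau_0$ layers is $O(\mu n/T)=o(v/\|G\|^2)$. Our upper and lower bounds will be expectations in $\rho$ of operators of norm $O(\|G\|^2)$. We may therefore remove the noise from these layers at a cost $o(v)$. The probabilities of the remaining fault histories $E$ depend only on the intermediate gates.

Let $\mathcal T$ be the set of histories with at most $(1+\epsilon)\mu+\sqrt n$ faults. Its complement has probability at most $e^{-c\sqrt n}$ and can also be neglected. For small fixed $\epsilon$, counting gives

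$$
|\mathcal T|\le2^{(1+\epsilon)hn+o(n)}\le2^{(1-2\epsilon)n}.
$$

Fix the intermediate gates, and let $\psi_E$ be the probe with history $E$. For all $E,E'$, averaging over the first and last $\tau_0$ layers gives

$$
\mathbb E|\langle\psi_{E'}|G|\psi_E\rangle|^2\le C\|G\|^2/d,\qquad
\mathbb E\langle\psi_E|G^2|\psi_E\rangle=v+O(\|G\|^2/d).\tag{S16}
$$

To prove this, replace both sets of layers by Haar unitaries and write $\psi_E=W^\dagger K_EW|0^n\rangle$. The two inequalities in Eq. (S13) give $\mathbb E|\langle0^n|\psi_E\rangle|^2\le2/d$.

The substitution $W\to W(1\oplus u)$, with $u\in U(d-1)$, rotates the components of all $\psi_E$ orthogonal to $|0^n\rangle$ by a common Haar unitary. The vector $|0^n\rangle$ is an eigenvector of $G$, and the restriction of $G$ to its complement has trace of modulus at most $\|G\|$. The first and second Haar moments on that complement give Eq. (S16).

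The upper bound on the QFI now follows from Eq. (S2).

For the lower bound, let $\Pi$ project on the eigenvectors of $\Gamma=\sum_{E\in\mathcal T}|\psi_E\rangle\langle\psi_E|$ with eigenvalue at least $2^{-\epsilon n}$. For $E\in\mathcal T$, we have $|\psi_E\rangle\langle\psi_E|\le\Gamma$ and $\Pi\le2^{\epsilon n}\Gamma$. Hence

$$
\|(1-\Pi)\psi_E\|^2\le2^{-\epsilon n},\qquad\mathbb E\|\Pi G\psi_E\|^2\le C\,2^{-\epsilon n}\|G\|^2 .
$$

Choose $O=-2i[G,\Pi]$ in Eq. (S1). This gives $\mathcal I\ge\operatorname{Tr}\rho\,\mathcal O$, where $\mathcal O=4[G,[G,\Pi]]+4[G,\Pi]^2$ has norm $O(\|G\|^2)$. Expanding the commutators,

$$
\langle\psi_E|\mathcal O|\psi_E\rangle=4\langle\psi_E|G^2|\psi_E\rangle+O\big(\|G\|^2\|(1-\Pi)\psi_E\|+\|G\|\,\|\Pi G\psi_E\|\big).
$$

The mean error is exponentially small. Equation (S16) completes the proof of Theorem 1. ∎

## S4. Proof of the Bound at Arbitrary Depth

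We have $S(\rho)\le H$. By Eq. (S3) and Jensen's inequality, it suffices to show that the computational-basis outcome $x$ has mean entropy at least $0.45\,n$.

Depolarizing noise on a pair commutes with the gate on that pair. We can thus move the noise of the final backward layer before its gates. Each history $E$ then produces $U_1^\dagger K_EU_1|0^n\rangle$, with $K_E$ independent of $U_1$. Conditioning lowers entropy, so

$$
H(x\mid U)\ge\sum_BH(x_B\mid x_{B^c},E,U),
$$

where $B$ runs over the $n/2$ pairs of the first layer.

Replace the gate $g_B$ by $g_B(1\oplus u)$, with $u$ Haar-random on the complement of $|00\rangle$. This preserves the ensemble and the distribution of $x_{B^c}$. It also makes the component of the conditional state orthogonal to $|00\rangle$ uniformly oriented in $\mathbb C^3$. A Haar state in $\mathbb C^3$ has mean measurement entropy $1/2+1/3$ nats [18]. Therefore

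$$
H(x_B\mid x_{B^c},E,U)\ge\frac5{6\ln2}\Pr(x_B\ne00).
$$

Run the Pauli chain from $Y^{\otimes n}$, and let $a(Q)$ be the probability that the string is the identity on the set $Q$. The bound $a(Q)\le4^{-|Q|}$ holds initially, and each step preserves it:

- A gate on $\{i,j\}$ with $i\in Q$ and $j\notin Q$ replaces $a(Q)$ by $\frac15a(Q\setminus\{i\})+\frac45a(Q\cup\{j\})$. Gates inside or outside $Q$ leave it unchanged.
- The noise multiplies a pair $B'$ by a uniform element of all 16 Pauli operators with probability $16p_g/15$. That multiplication replaces $a(Q)$ by $4^{-|Q\cap B'|}a(Q\setminus B')$.

The final string is thus non-identity on $B$ with probability at least $15/16$. It is then uniform over 15 operators, of which 12 flip a bit. Hence $\Pr(x_B\ne00)\ge3/4$, and $H(x\mid U)\ge5n/(16\ln2)>0.45\,n$. This proves Theorem 2. ∎

## S5. Proof of the Readout Formula

Let $f_E$ be the expectation of $O$ with fault history $E$, and put $w_E=\Pr(E\mid U)/F$. Then

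$$
\langle O\rangle_{\rm noisy}/F-\langle O\rangle_{\rm ideal}=\sum_{E\ne\emptyset}w_Ef_E .
$$

The weight $w_E$ is a product over faults. Each location has total weight $p_g/(1-p_g)\le2\kappa\gamma$.

Call a fault in layer $t$ *separated* if the layers $t-\tau_0,\dots,t+\tau_0$ all exist and contain no other fault of any pass.

**Histories without a separated fault.** Order the faults by layer. Such a history splits into single faults within $\tau_0$ layers of an end, and pairs or triples spanning at most $2\tau_0$ layers.

The total weight of all locations is $O(\mu)$. The weight in $2\tau_0+1$ consecutive layers is $y=O(\mu n/T)$. All possible groups therefore have total weight

$$
\xi=O(y+\mu y+\mu y^2)=O(\mu(1+\mu)n/T).
$$

Since $|f_E|\le1$, these histories contribute at most $e^\xi-1=O(\xi)$.

**Histories with a separated fault $Q$.** Replace the fault-free stretches on its two sides by Haar unitaries $W_1,W_2$. The affected pass contains $W_2QW_1$ or its inverse, and every other pass contains $W_2W_1$ or its inverse.

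The substitution $(W_1,W_2)\to(u^\dagger W_1,W_2u)$ preserves the distribution and only replaces $Q$ by $uQu^\dagger$. Averaging over Haar-random $u$ turns this fault into the channel

$$
X\mapsto\frac{d\operatorname{Tr}(X)\,\mathbb 1-X}{d^2-1}.
$$

All later operations are unitary and $O$ is traceless, so $|\mathbb Ef_E|\le1/(d^2-1)$.

The function $f_E$ is also $2q$-Lipschitz in each $W_i$ in the Hilbert–Schmidt norm. The Poincaré inequality on products of unitary groups bounds the variance of a $b$-Lipschitz function by $Cb^2/d$ [19]. Thus $\mathbb Ef_E^2\le C/d$. Since $f_E^2$ is a polynomial of fixed degree, Haar replacement transfers this bound to the original circuit.

Finally, $\sum_E\sup_Uw_E\le(1+30\kappa\gamma)^N\le e^{30\kappa\mu}$. These histories therefore contribute at most $Ce^{C\mu}d^{-1/2}$ in mean absolute value. This proves Theorem 3. ∎

**Ideal butterfly signal.** Put $V_U=U^\dagger VU$ and $|\chi\rangle=V_U|0^n\rangle$. At $\phi=\pi/n$, the protocol measures $V_U$ in the state

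$$
-\frac i{\sqrt2}\big(|0^n\rangle-|\chi\rangle\big)+\frac i{\sqrt2}\big(e^{-i\pi\mathcal S/n}-1\big)|\chi\rangle .
$$

The first term lies in the $-1$ eigenspace of $V_U$. Hence

$$
0\le1+\langle V\rangle_{\rm ideal}\le(\pi/n)^2\langle\chi|\mathcal S^2|\chi\rangle .
$$

For $T/n\to\infty$, the argument for Eq. (S16) gives $\mathbb E\langle\chi|\mathcal S^2|\chi\rangle=n/4+o(1)$. The ideal signal is therefore $-1+O(1/n)$ in mean. Equation (7) follows from Eq. (6) and Markov's inequality.

## References

1. F. Arute *et al.*, Nature **574**, 505 (2019).
2. S. Cavazzoni and C. Oh, *Metrological Benchmarking of Random Quantum Circuits*, arXiv:2609.39226.
3. A. M. Dalzell, N. Hunter-Jones and F. G. S. L. Brandão, *Random quantum circuits transform local noise into global white noise*, arXiv:2111.14907.
4. J. Foldager and B. Koczor, *Can shallow quantum circuits scramble local noise into global white noise?*, arXiv:2302.00881.
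5. M. Oszmaniec *et al.*, *Random bosonic states for robust quantum metrology*, arXiv:1602.05407.
6. P. Wysocki, J. Chwedeńczuk and M. Płodzień, *Volume-law protection of metrological advantage*, arXiv:2602.09086.
7. G. Liu, C. Qin, Z. Xu, X. Ma and Z.-W. Liu, *Can scrambling protect quantum state distinguishability under noise?*, arXiv:2606.02122.
8. A. Sauliere, G. Lami, P. Ribeiro, A. De Luca and J. De Nardis, *Error-Correction Transitions in Finite-Depth Quantum Channels*, arXiv:2603.20369.
9. B. Kobrin *et al.*, *A Universal Protocol for Quantum-Enhanced Sensing via Information Scrambling*, arXiv:2411.12794.
10. K. Tsubouchi, T. Sagawa and N. Yoshioka, *Universal cost bound of quantum error mitigation based on quantum estimation theory*, arXiv:2208.09385.
11. T. Proctor *et al.*, *Establishing trust in quantum computations*, arXiv:2204.07568.
12. S. Kudekar *et al.*, IEEE Trans. Inf. Theory **63**, 4298 (2017).
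13. J. Briët and P. Harremoës, *Properties of Classical and Quantum Jensen-Shannon Divergence*, arXiv:0806.4472.
14. F. G. S. L. Brandão, A. W. Harrow and M. Horodecki, Commun. Math. Phys. **346**, 397 (2016).
15. A. Anshu, I. Arad and T. Vidick, Phys. Rev. B **93**, 205142 (2016).
16. A. W. Harrow and R. A. Low, Commun. Math. Phys. **291**, 257 (2009); A. Nahum, S. Vijay and J. Haah, Phys. Rev. X **8**, 021014 (2018).
17. B. Collins and P. Śniady, Commun. Math. Phys. **264**, 773 (2006).
18. R. Jozsa, D. Robb and W. K. Wootters, Phys. Rev. A **49**, 668 (1994).
19. E. Meckes and M. Meckes, Electron. Commun. Probab. **18**, no. 78 (2013).
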